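\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
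\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Extensions, $p$-adic Hodge Theory,\\ and the Local Fontaine--Mazur Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. We prove that a de Rham representation of $G_K$ with semisimple Frobenius is of geometric origin as soon as its irreducible constituents are. Here, geometric origin means being a subquotient of Tate-twisted \'etale cohomology of smooth varieties. This reduces the local Fontaine--Mazur problem for such representations to the irreducible case. It solves the problem for the potentially triangular ones, which include the ordinary ones: they come from geometry exactly when their Frobenius eigenvalues are Weil numbers.

The main step is to show that, for a representation of geometric origin, every extension in the image of the Bloch--Kato exponential is again of geometric origin. In the first part of the paper we give a criterion for this, in terms of a local system on a curve. In the second part we construct such local systems from Lefschetz thimbles.
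\end{abstract}

\tableofcontents

\section{Introduction}
This paper shows that deciding which Galois representations of a $p$-adic field come from geometry is a question about irreducible representations. We begin by making this precise.

Fix a finite extension $K$ of $\Qp$, with absolute Galois group $G_K$, and a dense subfield $k\subseteq K$. The cases to keep in mind are $k=K$ and $k$ a number field. A \emph{representation} is a continuous, finite-dimensional, $\Qp$-linear representation of $G_K$. For a quasi-projective $k$-variety $X$, we write $H^i(X)$ for the representation $H^i_{\text{\'et}}(X_{\bar K},\Qp)$, and $H_i(X)$ for its dual.

\begin{defn}\label{defn:geo}
A representation is \emph{of geometric origin} (over $k$), or simply \emph{geometric}, if it is a subquotient of a finite direct sum of representations $H^i(X)(m)$, with $X$ a smooth $k$-variety and $m\in\Z$.
\end{defn}

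By the \emph{local Fontaine--Mazur problem} we mean the problem of describing the geometric representations intrinsically. They are de Rham, and so become semistable over a finite extension $L$ of $K$. If the residue field of $L$ has $q=p^f$ elements, then $\varphi^f$ acts linearly on $D_{\mathrm{st}}(V|_{G_L})$. We call this operator the \emph{Frobenius} of the de Rham representation $V$; enlarging $L$ replaces it by a power. For geometric $V$, the eigenvalues of Frobenius are known to be Weil numbers, and Frobenius is conjectured to be semisimple.

Here is our main theorem:
\begin{thm}[Thm.~\ref{thm:main}]\label{thm:intro_main}
Let $V$ be a de Rham representation with semisimple Frobenius. Then $V$ is of geometric origin if and only if all its irreducible constituents are. Equivalently, if
\[
0\to V'\to V\to V''\to 0
\]
is exact, with $V$ as above and with $V'$ and $V''$ of geometric origin, then $V$ is of geometric origin.
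\end{thm}

\begin{rmk}
One can allow singular varieties, compact supports or relative cohomology in Def.~\ref{defn:geo}. This produces no new irreducible constituents, so the theorem holds for those definitions too. On the other hand, our proof uses non-proper varieties, and we make no claim about the class defined by smooth proper varieties alone.
\end{rmk}

Sections~\ref{sec:intro_tri} and~\ref{sec:intro_exp} state our two other results, and Section~\ref{sec:background} discusses earlier work. The criterion behind the proofs is described in Section~\ref{sec:intro_crit}, and the proofs are outlined in Section~\ref{sec:sketch}.

\subsection{Triangular representations}\label{sec:intro_tri}
Call $V$ \emph{potentially triangular} if the restriction of $V\otimes\bar\Q_p$ to some open subgroup of $G_K$ is an iterated extension of characters. Ordinary representations are examples. A \emph{Weil number} (relative to $q$) is an algebraic number, integral over $\Z[1/p]$, whose complex conjugates all have absolute value $q^{w/2}$ for one and the same $w\in\Z$.

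\begin{thm}[Thm.~\ref{thm:tri}]\label{thm:intro_tri}
Let $V$ be a potentially triangular de Rham representation with semisimple Frobenius. Then $V$ is of geometric origin if and only if its Frobenius eigenvalues are Weil numbers.
\end{thm}

There is no restriction on $K$, on the dimension, on the Hodge--Tate weights or on the monodromy operator. The condition does not involve $k$, so the varieties can be defined over a number field.

\begin{rmk}
We do not determine which of the remaining irreducible representations are geometric. By Thm.~\ref{thm:intro_main}, that question and the semisimplicity conjecture are all that is left of the local Fontaine--Mazur problem.
\end{rmk}

\subsection{The Bloch--Kato exponential}\label{sec:intro_exp}
For a de Rham representation $W$, let $H^1_e(K,W)\subseteq H^1(K,W)$ be the image of the exponential map of~\cite{BK}. Thm.~\ref{thm:intro_main} is deduced from the following result, which needs no semisimplicity assumption.

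\begin{thm}[Thm.~\ref{thm:exp}]\label{thm:intro_exp}\
\begin{enumerate}
\item If $W$ is of geometric origin, then so is every extension of $\Qp$ by $W$ whose class lies in $H^1_e(K,W)$.
\item If $X$ is a smooth variety and $m\geq i+2$, then every extension of $\Qp$ by $H^i(X)(m)$ is of geometric origin.
\end{enumerate}
\end{thm}

\subsection{Background}\label{sec:background}
\subsubsection{The local problem}
Over a number field, Fontaine and Mazur (\cite{FM}) conjectured that being de Rham and almost everywhere unramified characterizes the irreducible representations coming from geometry. Over $K$, being de Rham is not enough, because of the Weil numbers. Volkov (\cite{volkov}) characterized the Tate modules of abelian varieties over $\Qp$ that acquire good reduction over a tame extension. D\'eglise and Nizio\l{} (\cite{DN}) introduced several categories of representations of $G_K$ attached to mixed motives, and discussed how far these should be from the category of all de Rham representations.

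\subsubsection{Extensions}
The classical sources of geometric extensions are regulators, beginning with the Kummer maps of tori and abelian varieties (\cite[\S3]{BK}). Regulators are limited over $p$-adic fields: Asakura and Saito (\cite{AS}) disproved a local variant of the Bloch--Kato conjecture on their image. A second source is the unipotent fundamental groupoid of a curve, for which Kim (\cite{kim}) proved that the de Rham unipotent Albanese map has Zariski dense image. This is the closest predecessor of Thm.~\ref{thm:intro_exp} known to us. It concerns representations whose constituents occur in tensor powers of the first homology of the curve, whereas $W$ above is arbitrary.

Stability under extension is also known for local systems on a complex variety. It was proved by D'Addezio and Esnault (\cite{DE}) for those of Hodge origin, and by Jacobsen (\cite{jacobsen}) for those of geometric origin. These theorems concern the geometric fundamental group and do not address extensions of representations of $G_K$.

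\subsection{The saturation criterion}\label{sec:intro_crit}
Call a geometric representation $W$ \emph{saturated} if it satisfies the conclusion of Thm.~\ref{thm:intro_exp}.1. Our criterion (Thm.~\ref{thm:crit}) applies to a local system $\bE$ on a curve, with a unipotent subsystem $\bW$ and an irreducible quotient $\bV$. It says that a stalk $\bW_{t_0}$ is saturated, under three assumptions. In rough terms, they are as follows:
\begin{itemize}
\item[(G)] the local system $\bE$ comes from geometry;
\item[(M)] for the geometric monodromy, $\bV$ is the only irreducible quotient of $\bE$, and it is independent of the other constituents;
\item[(L)] the Hodge filtration of $\bE/\bW$ has no negative jumps, and $\bV_{t_0}$ contains a non-zero $G_K$-invariant vector.
\end{itemize}
In the application, $\bV$ is pure of positive weight. The invariant vector in (L) is therefore not motivic. It comes from the dual complex of a degenerate reduction, and this is where the argument uses that $K$ is a local field.

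\subsection{A sketch of the proofs}\label{sec:sketch}
By a theorem of Shimizu, the stalks of $\bE$ near $t_0$ share one $(\varphi,N,G_K)$-module, and only the Hodge filtration moves. Assumption (L) singles out a submodule on which it moves by unipotent transformations. Assumption (M) makes the relevant matrix entries linearly independent. A Tannakian interpolation then allows us to give these entries arbitrary values without leaving the geometric representations. The use of monodromy to show that a $p$-adic period map has large image goes back to Kim (\cite{kim}) and Lawrence--Venkatesh (\cite{LV}).

To apply the criterion, we reduce to $W=H_n(X)(m)$, where $X$ is the complement of a hypersurface in $\Aff^n$. As $Z$ runs through a pencil of hypersurfaces, the groups $H_n(X,X\cap Z)$ form a local system which contains $H_n(X)$ and is spanned by thimbles. This handles one value of $m$. Larger values are reached by taking universal extensions repeatedly. That technique appears in~\cite{hadian,AIK,DE,jacobsen}. We identify the stalks of these extensions with relative cohomology groups, as in Beilinson's construction of the unipotent fundamental groupoid (\cite[\S3]{DG}).

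A Tate curve then supplies the monodromy operator needed for Thm.~\ref{thm:intro_main}, and complex multiplication supplies the characters needed for Thm.~\ref{thm:intro_tri}.

\part{Filtered modules in families}

\section{Preliminaries}
All varieties are quasi-projective. We fix an embedding $\bar K\hookrightarrow\C$, and use it to compare \'etale and singular cohomology.

\subsection{Filtered modules}
By \emph{module} we mean a $(\varphi,N,G_K)$-module, and $\one$ is the unit object. A filtration on a module $D$ is a filtration on the associated $K$-vector space $D_K$. The functor $D=D_{\mathrm{pst}}$ is an exact tensor equivalence between de Rham representations and (weakly) admissible filtered modules (\cite{berger,CF}), and $D(V)_K=D_\dR(V)$. We use it to transfer terminology between the two sides. The filtration of $\Qp(-1)$ jumps in degree $1$. We call $D$ \emph{effective} if $\Fil^0D_K=D_K$.

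\begin{lem}\label{lem:modules}
Let $(D,\Fil)$ be admissible.
\begin{enumerate}
\item Suppose $D$ has a flag of admissible submodules. If an automorphism $g$ of $D_K$ preserves the flag and is the identity on its graded pieces, then $(D,g\Fil)$ is admissible.
\item If $D$ is effective, then its slopes are non-negative, and $N$ kills its slope zero part. Every submodule of that part is admissible, with $0$ as its only jump.
\end{enumerate}
\end{lem}
\begin{proof}
The first part holds because admissibility is stable under extension. For the second, recall that $N$ lowers slopes by one. Every submodule $D'$ satisfies $0\leq t_H(D')\leq t_N(D')$. Apply this to the part of negative slope, and then to the submodules of slope zero.
\end{proof}

\subsection{Geometric representations}
\begin{lem}\label{lem:tannakian}\
\begin{enumerate}
\item Every irreducible geometric representation occurs in some $H^i(X)(m)$ with $X$ smooth and projective.
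\item Geometric representations are stable under sums, subquotients, tensor products and duals.
\item Let $K'/K$ be finite, and let $k'\subseteq K'$ be a dense subfield which is finite over $k$. Then $V$ is geometric over $k$ if and only if $V|_{G_{K'}}$ is geometric over $k'$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from the weight spectral sequence of a normal crossing compactification. In the second part, tensor products are handled by the K\"unneth formula. If $V$ is geometric of dimension $r$, then $(\det V)^\vee$ is geometric, by the first part and Poincar\'e duality. Hence so is $V^\vee=\Lambda^{r-1}V\otimes(\det V)^\vee$.

One direction of the third part is base change. For the other, regard a smooth $k'$-variety $X'$ as a $k$-variety. Then $X'\otimes_{k'}K'$ is open and closed in $X'\otimes_kK$. It follows that induction from $G_{K'}$ to $G_K$ preserves geometric representations. Finally, $V$ embeds in the induction of its restriction.
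\end{proof}

A field $k'$ as above exists for every $K'$, by Krasner's lemma. Whenever we enlarge $K$, we enlarge $k$ in this way.

\begin{lem}\label{lem:pairs}
Let $g_1,\dots,g_r$ be functions on a smooth affine variety $X$. Suppose that, at each point, those $g_i$ which vanish have linearly independent differentials. Let $Y=\{g_1\cdots g_r=0\}$. Then $H^i(X,Y)$ is geometric.
\end{lem}
\begin{proof}
Let $X'\subseteq X\times\Aff^{2r}$ be the smooth variety defined by $a_ib_i=g_i$, with projection $\pi\colon X'\to X$. Let $\mathcal K$ be the summand of $R\pi_*\Qp$ on which each of the $r$ involutions $a_i\leftrightarrow b_i$ acts by $-1$. Over $X\setminus Y$, the map $\pi$ is a trivial $\mathbf G_m^r$-bundle, and $\mathcal K$ is $\Qp(-r)[-r]$.

Near a complex point of $X$ where $g_i=0$, the map $\pi$ is analytically the product of the multiplication $\C^2\to\C$, in the variables $a_i,b_i$, with another map. The set $\{|a_ib_i|<\epsilon\}$ is contractible, so the $i$th involution acts trivially on the stalk of $R\pi_*\Qp$. Thus $\mathcal K$ vanishes on $Y$, and $H^i(X,Y)(-r)$ is a summand of $H^{i+r}(X')$.
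\end{proof}

\begin{lem}\label{lem:complements}
Every geometric representation is a subquotient of a finite sum of representations $H_n(X)(m)$, where $n\geq 3$ and $X$ is the complement of a hypersurface in $\Aff^n_k$.
\end{lem}
\begin{proof}
By duality, it is enough to find $H^i(Y)$, for $Y$ smooth and connected, as a subquotient of some $H^n(X)(m)$. By Jouanolou's trick, we may take $Y$ closed in some $\Aff^a$, of codimension $c\geq 2$, with equations $f_1,\dots,f_r$. Put $n=i+2c-1$. By the Gysin sequence, $H^i(Y)(-c)$ is a quotient of $H^n(\Aff^a\setminus Y)$.

Let $\sigma=\sum y_jf_j$, and let $X_1=\Aff^{a+r}\setminus\{\sigma=0\}$. The composition $\{\sigma=1\}\to X_1\to\Aff^a\setminus Y$ is a bundle of affine spaces. Hence $H^n(\Aff^a\setminus Y)$ embeds in $H^n(X_1)$. If the latter is non-zero, then $n\leq a+r$. Let $X$ be the intersection of $X_1$ with a general affine subspace of dimension $n$. Then $H^n(X_1)$ embeds in $H^n(X)$, by the Lefschetz theorem of~\cite{HL}.
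\end{proof}

\subsection{Saturation}
Let $W$ be de Rham, and let $w\in D_\dR(W)$. Filter the module $D(W)\oplus\one$ by
\[
\Fil^a=\Fil^aD_\dR(W)\quad(a>0),\qquad \Fil^a=\Fil^aD_\dR(W)+K\cdot(w,1)\quad(a\leq 0).
\]
This defines an extension $E(W,w)$ of $\Qp$ by $W$, depending only on $w$ modulo $\Fil^0$. These are exactly the de Rham extensions that split as extensions of modules, and their classes form $H^1_e(K,W)$. So $W$ is saturated if and only if all the $E(W,w)$ are geometric.

\begin{lem}\label{lem:saturated}
Saturated representations are stable under finite sums and subquotients. Effective geometric representations are saturated. If $W$ becomes saturated after enlarging $K$, then it is saturated.
\end{lem}
\begin{proof}
The construction of $E(W,w)$ is functorial in the pair $(W,w)$, and it preserves injections and surjections. Moreover, $E(W_1\oplus W_2,(w_1,w_2))$ embeds in $E(W_1,w_1)\oplus E(W_2,w_2)$. If $W$ is effective, then $E(W,w)$ is split. The last claim follows from Lemma~\ref{lem:tannakian}.3.
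\end{proof}

\subsection{De Rham local systems}\label{sec:RH}
Let $U$ be a smooth, geometrically connected curve over $K$, with geometric fundamental group $\Pi$. A \emph{local system} is a lisse $\Qp$-sheaf on $U$. It is \emph{constant} if it is pulled back from a representation of $G_K$. It is \emph{of Gauss--Manin type} if it is a subquotient of some $R^ig_*\Qp$, with $g$ smooth and projective.

If one stalk of a local system $\bL$ is de Rham, then $\bL$ is de Rham (\cite[Thm.~3.9]{LZ}). We use the following facts about de Rham local systems.
\begin{enumerate}[(R1)]
\item There is an exact tensor functor $\bL\mapsto\cD(\bL)$ to algebraic vector bundles on $U$ with a connection and a filtration by subbundles. It commutes with pullback. In particular, the fibre of $\cD(\bL)$ at $t\in U(K)$ is $D_\dR(\bL_t)$, and exact sequences are strict for the filtrations (\cite[Thm.~1.1]{DLLZ}, \cite[Thm.~3.9]{LZ}).
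\item We have $\dim_{\Qp}\Hom_\Pi(\bL,\bL')=\dim_K\Hom_\nabla(\cD(\bL),\cD(\bL'))$. This is the comparison isomorphism of \cite[Thm.~1.1]{DLLZ} in degree zero.
\item For $g$ smooth and projective, $\cD(R^ig_*\Qp)$ is the Gauss--Manin connection (\cite[Thm.~8.8]{scholze}, \cite[\S3.2]{DLLZ}). By \cite[Thm.~4.2.6]{hodgeII}, a local system of Gauss--Manin type is therefore semisimple over $\Pi$, and its connection is semisimple.
\item Every $t_0\in U(K)$ is the centre of a disc $\Delta$ on which $\cD(\bL)$ has a basis of flat sections, and such that for $t\in\Delta(K)$ the parallel transport $D_\dR(\bL_{t_0})\to D_\dR(\bL_t)$ is induced by an isomorphism of modules $D(\bL_{t_0})\to D(\bL_t)$. This comes from Shimizu's monodromy theorem (\cite{shimizu}); see \cite[\S3]{BS} and~\cite{betts} for this form of it.
\end{enumerate}

\section{The saturation criterion}
Let $U$ be an open subset of $\Aff^1_k$, let $t_0\in U(k)$, and let $\Pi$ be the fundamental group of $U_{\bar K}$. Consider local systems $\bW\subseteq\bS\subseteq\bE$ on $U_K$, and put $\bV=\bE/\bS$.

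\begin{thm}[Saturation criterion]\label{thm:crit}
Assume the following.
\begin{itemize}
\item[\rm(G)] The stalks $\bE_t$, for $t\in U(k)$, are geometric. The local system $\bW$ is an iterated extension of constant ones, $\bS/\bW$ is an iterated extension of ones of Gauss--Manin type, and $\bV$ is of Gauss--Manin type.
\item[\rm(M)] The only irreducible quotient of $\bE$ over $\Pi$ is $\bV$. The kernel $\Pi_1$ of the action of $\Pi$ on the semisimplification of $\bS$ acts non-trivially and absolutely irreducibly on $\bV$.
\item[\rm(L)] The stalk $(\bE/\bW)_{t_0}$ is effective, and $(\bV_{t_0})^{G_K}\neq0$.
\end{itemize}
Then $\bW_{t_0}$ is saturated.
\end{thm}

We call these the \emph{geometric}, \emph{monodromy} and \emph{local} assumptions. The first implies that $\bE$ is de Rham. The proof combines an interpolation result (Prop.~\ref{prop:interpolation}) with an independence result (Prop.~\ref{prop:independence}).

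\subsection{Interpolation}
This subsection involves no local systems. Let $(D,\Fil)$ be admissible, with a flag of admissible submodules
\[
0=D_0\subseteq D_1\subseteq\dots\subseteq D_m\subseteq D,\qquad D/D_m=\one.
\]
Choose a lift $e\in\Fil^0D_K$ of $1$, and vectors $w_1,\dots,w_r\in D_{m,K}$ spanning $D_{m,K}/\Fil^0$.

Let $\Sigma$ be a set with a base point $t_0$. For $t\in\Sigma$, suppose we are given scalars $v_1(t),\dots,v_r(t)\in K$, and an automorphism $u(t)$ of $D_{m,K}$ which preserves the flag and is the identity on its graded pieces. We assume that $u(t_0)=1$. Extend $u(t)$ to an automorphism $g(t)$ of $D_K$ by
\begin{equation}\label{eq:g}
g(t)e=e+\sum_i v_i(t)\,u(t)w_i.
\end{equation}
Fix a $\Qp$-basis $(\kappa_\alpha)$ of $K$, so that every $K$-valued function has $\Qp$-valued \emph{coordinates}. Write $v_i=\sum v_{i\alpha}\kappa_\alpha$. Let $A$ be the $\Qp$-algebra of functions on $\Sigma$ generated by the coordinates of the matrix entries of $u$.

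\begin{prop}\label{prop:interpolation}
Suppose that $(D,g(t)\Fil)$ is geometric for all $t\in\Sigma$, and that the functions $1$ and $v_{i\alpha}$ are linearly independent over $A$. Then $D_m$ is saturated.
\end{prop}
\begin{proof}
Let $M$ be the free $A$-module of functions with basis $1,v_{i\alpha}$. Let $M_a\subseteq M$ be the $\Qp$-span of the products of a basis element with at most $a$ of the generators of $A$. It is finite-dimensional. Consider the module
\[
P=1\otimes D+\sum_{j=1}^mM_{m+1-j}\otimes D_j\ \subseteq\ M_m\otimes_{\Qp}D.
\]
It is admissible for the filtration induced by $\Fil$, and so are its submodules $P_j=P\cap(M_m\otimes D_j)$.

We view elements of $P_K$ as functions $\Sigma\to D_K$, on which $g$ acts pointwise. Then $g-1$ sends $M_a\otimes D_{j,K}$ to $M_{a+1}\otimes D_{j-1,K}$, and it sends $Ke$ to $M_1\otimes D_{m,K}$. So $g$ preserves $P_K$, and it is the identity on the graded pieces of the flag $(P_j)$. By Lemma~\ref{lem:modules}.1, $(P,g\Fil)$ is admissible.

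Evaluation at $t$ is a morphism $(P,g\Fil)\to(D,g(t)\Fil)$. Finitely many evaluations are jointly injective, as $M_m$ is finite-dimensional. Hence $(P,g\Fil)$ is geometric.

Now let $w=\sum c_{i\alpha}\kappa_\alpha w_i$, with arbitrary $c_{i\alpha}\in\Qp$. Since $M$ is free, we may define $\mu\colon M\to\Qp$ by
\[
\mu\Bigl(a+\sum a_{i\alpha}v_{i\alpha}\Bigr)=a(t_0)+\sum a_{i\alpha}(t_0)\,c_{i\alpha}\qquad(a,a_{i\alpha}\in A).
\]
This induces a surjection of modules $\mu\colon P\to D$. Let $g_w$ be the automorphism of $D_K$ which fixes $D_{m,K}$ and sends $e$ to $e+w$. We have $\mu(af)=a(t_0)\mu(f)$ for $a\in A$ and $f\in M$, and $u(t_0)=1$. Together with~\eqref{eq:g}, this gives $\mu\circ g=g_w\circ\mu$. Thus $(D,g_w\Fil)$ is a quotient of $(P,g\Fil)$, and it is geometric.

The Baer difference of the extensions $(D,g_w\Fil)$ and $(D,g_0\Fil)$ is $E(D_m,w)$. It is a subquotient of their sum, so it is geometric too.
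\end{proof}

\subsection{Flat sections}
We return to the setting of Thm.~\ref{thm:crit}. Let $\cO$ be the ring of convergent power series in $t-t_0$ over $K$. Let $F$ be the field generated over $K(t)$ by the coefficients, in an algebraic basis, of the flat sections of $\cD(\bE)\otimes\cO$. Let $F_1\subseteq F$ be the corresponding field for $\bS$.

\begin{prop}\label{prop:independence}
Let $e$ be a flat section of $\cD(\bE)\otimes\cO$ with non-zero image in $\cD(\bV)\otimes\cO$. Let $\lambda_1,\dots,\lambda_r\in\cD(\bE)^\vee\otimes F_1$ be linearly independent over $F_1$. Then $1,\lambda_1(e),\dots,\lambda_r(e)$ are linearly independent over $F_1$.
\end{prop}
\begin{proof}
After extending the constants to $\bar K$, both $F$ and $F_1$ are Picard--Vessiot extensions of $\bar K(t)$. Let $\Gamma$ be the differential Galois group of $F$. It acts on the $\bar K$-space $\Sol(\bL)$ of flat sections of $\cD(\bL)$, for every $\bL$ in the Tannakian category generated by $\bE$. The normal subgroup $\Gamma_1$ fixing $F_1$ is the kernel of the action on $\Sol(\bS)$.

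\emph{Step 1.} We show that $\Sol(\bE)$ and $\Sol(\End^0\bV)$ have no $\Gamma_1$-coinvariants. Here $\End^0$ denotes the endomorphisms of trace zero.

Let $\mathbb B$ be the sum of the graded pieces of $\bS$ provided by (G). By (R3), $\Sol(\mathbb B)$ is semisimple. The kernel of $\Gamma/\Gamma_1$ on it is unipotent, so it acts trivially on all irreducible representations. Hence every irreducible representation of $\Gamma/\Gamma_1$ is a summand of $\Sol(\mathbb T)$, for some $\mathbb T=\mathbb B^{\otimes a}\otimes(\mathbb B^\vee)^{\otimes b}$.

The group $\Pi$ acts semisimply on $\mathbb T$, and $\Pi_1$ acts trivially. By (M), it follows that
\[
\Hom_\Pi(\bE,\mathbb T)=0=\Hom_\Pi(\End^0\bV,\mathbb T).
\]
By (R2), the same holds for the connections, and so for the representations of $\Gamma$. The $\Gamma_1$-coinvariants are representations of $\Gamma/\Gamma_1$, and we have shown that they have no irreducible quotient.

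\emph{Step 2.} The space $\Sol(\bV)$ is semisimple over $\Gamma$, by (R3), and hence over the normal subgroup $\Gamma_1$. By Step 1, it is then irreducible and non-trivial over $\Gamma_1$. Let $S'\subseteq\Sol(\bE)$ be a $\Gamma_1$-stable subspace not contained in $\Sol(\bS)$. Then $S'+\Sol(\bS)=\Sol(\bE)$, so $\Gamma_1$ acts trivially on $\Sol(\bE)/S'$. By Step 1 again, $S'=\Sol(\bE)$.

\emph{Step 3.} Let $\lambda$ be an $F_1$-linear combination of the $\lambda_i$ such that $\lambda(e)\in F_1$. Then $\lambda(\gamma e-e)=0$ for all $\gamma\in\Gamma_1$. The span of the $\gamma e-e$ is $\Gamma_1$-stable. It is not contained in $\Sol(\bS)$, because $\Gamma_1$ fixes no non-zero vector of $\Sol(\bV)$. By Step 2, $\lambda$ kills every flat section, and so $\lambda=0$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:crit}}
Choose a disc $\Delta$ as in (R4). We will shrink it as needed. Write $\mathbf W\subseteq\mathbf S\subseteq\mathbf E$ for the modules of the stalks of $\bW\subseteq\bS\subseteq\bE$ at $t_0$. Parallel transport preserves subconnections. So, for $t\in\Delta(K)$, the stalks at $t$ are given by these same modules, with a filtration $\Fil_t$. We identify elements of $\mathbf E_K$ with flat sections.

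\emph{Step 1: a submodule.}
By (L) and (R1), $\mathbf E/\mathbf W$ is effective for every $\Fil_t$. A non-zero invariant vector of $\bV_{t_0}$ gives a copy of $\one$ in $\mathbf E/\mathbf S$. Let $D\subseteq\mathbf E$ consist of the elements that map into the slope zero part of $\mathbf E/\mathbf W$, and into this copy of $\one$. Let
\[
0=D_0\subseteq\dots\subseteq D_{m-1}=\mathbf W
\]
come from a flag $(\bW_j)$ in $\bW$ with constant graded pieces, and put $D_m=D\cap\mathbf S$. Taking the slope zero part is exact, so $D/D_m=\one$.

By Lemma~\ref{lem:modules}.2, both $D_m/\mathbf W$ and $D/\mathbf W$ are admissible for every $\Fil_t$, with $0$ as their only jump. In particular, $(D,\Fil_t)$ is a subrepresentation of $\bE_t$. It is therefore geometric for $t$ in $\Sigma:=\Delta(K)\cap k$.

\emph{Step 2: the motion of the filtration.}
Let $\cO_1=\cO\cap F_1$. This is a local ring with residue field $K$, and the flat sections of $\cD(\bS)$ form a basis of $\cD(\bS)\otimes\cO_1$. Choose a basis of $D_{m,K}$ adapted to both the flag and $\Fil_{t_0}$. Let $b$ be a basis vector which has degree $j$ for the flag and degree $a$ for $\Fil_{t_0}$. We claim that, over $\cO_1$,
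\[
b=x+y,\qquad x\in\Fil^a\cD(\bS),\quad y\in\cD(\bW_{j-1}).
\]
For $j<m$, this holds because $\bW_j/\bW_{j-1}$ is constant. For $j=m$, we have $a=0$, and it holds because $\bS/\bW$ is effective.

The value $y(t_0)$ lies in $\Fil^a$, so it lifts to a section $y'$ of $\Fil^a\cD(\bW_{j-1})\otimes\cO_1$. Put $ub=x+y'=b-(y-y')$. This defines an automorphism $u$ of $D_{m,K}\otimes\cO_1$ which is the identity on the graded pieces of the flag, with $u(t_0)=1$. We have $u(t)\Fil_{t_0}\subseteq\Fil_t$ on $D_{m,K}$. This is an equality, since the two filtrations agree on the graded pieces.

Let $w_1,\dots,w_r$ be the basis vectors of negative degree for $\Fil_{t_0}$. They form a basis of $\mathbf E_K/\Fil^0_{t_0}$, since $\mathbf E/\mathbf W$ is effective. So the $uw_i$ form a basis of $(\cD(\bE)/\Fil^0)\otimes\cO_1$. Let $(\lambda_i)$ be the dual basis. Choose a lift $e\in\Fil^0_{t_0}D_K$ of $1$, and put $v_i=-\lambda_i(e)\in\cO$. Then $e+\sum v_iuw_i$ is a section of $\Fil^0$. With $g(t)$ as in~\eqref{eq:g}, we conclude that
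\[
\Fil_t=g(t)\Fil_{t_0}\quad\text{on }D_K.
\]
By Prop.~\ref{prop:independence}, the series $1,v_1,\dots,v_r$ are linearly independent over $\cO_1$.

\emph{Step 3: passing to coordinates.}
It remains to check the independence required in Prop.~\ref{prop:interpolation}. Let $L$ be a Galois closure of $K$ over $\Qp$, and let $\tau$ run through the embeddings $K\to L$. After extending scalars to $L$, we may replace the coordinates of a function $f\colon\Sigma\to K$ by the functions $\tau\circ f$. Write $\cO^\tau=\cO\otimes_{K,\tau}L$, viewed as a ring of power series in a variable $z_\tau$, and define $\cO_1^\tau$ and $v_i^\tau$ likewise. The tensor product $\bigotimes_\tau\cO^\tau$ over $L$ embeds in $L[[(z_\tau)_\tau]]$.

A linear relation over $A\otimes L$ gives a convergent series
\[
\rho=a_0+\sum_{i,\tau}a_{i\tau}v_i^\tau,\qquad a_0,a_{i\tau}\in\textstyle\bigotimes_\tau\cO_1^\tau,
\]
which vanishes at $z_\tau=\tau(t-t_0)$ for all $t\in\Sigma$. By density, it does so for all $t\in\Delta(K)$. The $\tau$ are linear coordinates on $K\otimes_{\Qp}L$. So, after a linear change of variables, $\rho$ vanishes on a neighbourhood of $0$ in $\Qp^{[K:\Qp]}$, and hence $\rho=0$. For each $\tau$, the series $1,v_i^\tau$ are independent over $\cO_1^\tau$. Their tensor products are then independent over $\bigotimes_\tau\cO_1^\tau$, so $a_0$ and all the $a_{i\tau}$ vanish.

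By Prop.~\ref{prop:interpolation}, $(D_m,\Fil_{t_0})$ is saturated, and so is its subobject $\bW_{t_0}$.\qed

\part{Representations of geometric origin}

\section{Construction of $\bE$}\label{sec:construction}
In this section, $X$ is the complement of a hypersurface in $\Aff^n_k$, with $n\geq3$ and $H_n(X)\neq0$. We put $d=n-1$. Our goal is the following:

\begin{prop}\label{prop:X}
The representation $H_n(X)(m)$ is saturated for every $m\in\Z$.
\end{prop}

Choose a form $y$ of degree $\nu\geq n+1$ on $\PP^n$ whose zero set is $\PP^n\setminus X$. Choose a smooth projective $\bar X\to\PP^n$ which is an isomorphism over $X$, and such that $Y=\bar X\setminus X$ is a strict normal crossing divisor. We write $Y_J$ for the intersections of its components, with $Y_\emptyset=\bar X$.

Let $B$ be the space of hypersurfaces $Z_h=\{h=0\}\subseteq\PP^n$ of degree $\nu$ such that the pullback of $h$ vanishes transversally on every $Y_J$. By Bertini's theorem, $B$ is a dense open subset of a projective space. For $h\in B$, the hypersurface $Z_h$ is smooth. The affine varieties $Z_h^\circ=Z_h\cap X$ form the complement of a relative normal crossing divisor in a smooth projective family over $B$.

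\subsection{Thimbles}
We work over $\C$ in this subsection. Let $\mathrm{Van}_h$ be the kernel of $H_d(Z_h)\to H_d(\PP^n)$. Taking boundaries gives a map of local systems on $B$,
\[
\partial\colon H_n(X,Z_h^\circ)\to\mathrm{Van}_h.
\]

\begin{lem}\label{lem:thimbles}
We have $H_i(X,Z_h^\circ)=0$ for $i\neq n$, and $\partial$ is surjective. There is a normal subgroup $\Pi_0$ of $\pi_1(B)$ which acts trivially on $\ker\partial$, acts non-trivially and absolutely irreducibly on $\mathrm{Van}_h$, and has no coinvariants on $H_n(X,Z_h^\circ)$.
\end{lem}
\begin{proof}
We may take $h$ general. The monomials of degree $\nu$, divided by $y$, embed $X$ in an affine space, and $h/y$ is a general linear function for this embedding. So its critical points are non-degenerate, with distinct critical values $c_1,\dots,c_s$.

Since $y$ vanishes on $Y$, every form $h-cy$ restricts to $h$ on $Y$. It is thus transversal to all $Y_J$ with $J\neq\emptyset$. Hence $\{h=cy\}\subseteq\bar X\times\C$ is a relative compactification of $h/y\colon X\to\C$ which is smooth along its boundary, and this boundary is a relative normal crossing divisor. The usual Lefschetz theory (\cite[\S\S5--6]{lamotke}) therefore applies. Up to homotopy, $X$ is obtained from $Z_h^\circ$ by attaching one $n$-cell for each critical point. This gives the vanishing, and a basis $\theta_1,\dots,\theta_s$ of thimbles for $H_n(X,Z_h^\circ)$. As $Z_h^\circ$ is affine of dimension $d$, the group $H_n(X)$ injects into $H_n(X,Z_h^\circ)$, so $s\geq1$.

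The hypersurface $h=c_iy$ has one node, and near this point of the projective space, $B$ is the complement of the discriminant. Let $T_i\in\pi_1(B)$ be the corresponding loop, and let $\delta_i=\partial\theta_i$. The relative Picard--Lefschetz formula (\cite{pham}) reads
\begin{equation}\label{eq:PL}
T_iv=v\pm\langle\partial v,\delta_i\rangle\,\theta_i.
\end{equation}
Let $\Pi_0$ be the normal subgroup generated by the $T_i$. The discriminant is irreducible, so $\Pi_0$ surjects onto the fundamental group of the space of all smooth hypersurfaces of degree $\nu$. It is classical that the latter acts absolutely irreducibly on $\mathrm{Van}_h$, that the intersection form on $\mathrm{Van}_h$ is non-degenerate, and that the conjugates of $\delta_i$ span it (\cite[\S7]{lamotke}). Moreover, $\dim\mathrm{Van}_h>1$. So $\delta_i\neq0$, and $\partial$ is surjective.

By~\eqref{eq:PL}, each $T_i$ is trivial on $\ker\partial$, and the image of $T_i-1$ is spanned by $\theta_i$. This gives the remaining claims.
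\end{proof}

\subsection{A degenerate hypersurface}
Let $\bV$ be the local system on $B_K$ with stalks $\mathrm{Van}_h(-d)=H^d(Z_h)_{\mathrm{prim}}$.

\begin{lem}\label{lem:invariant}
After enlarging $K$, there is $h_0\in B(k)$ with $(\bV_{h_0})^{G_K}\neq0$.
\end{lem}
\begin{proof}
After enlarging $K$, there are linear forms $\ell_1,\dots,\ell_\nu$ and a form $G$ of degree $\nu$, over $\cO_K$, whose reductions together define a strict normal crossing divisor on $\PP^n$. Let $\varpi$ be a uniformizer, and put
\[
h_0=\ell_1\cdots\ell_\nu-\varpi G.
\]
We are free to change $G$ modulo $\varpi$, and $k$ is dense in $K$. So we may assume that $h_0\in B(k)$.

The hypersurface $h_0=0$ over $\cO_K$ is strictly semistable where $G$ is invertible. At the other points of the special fibre, it is locally smooth over $x_1\cdots x_r=\varpi z$, with $z$ a local equation for $G$. Blow up the (strict transforms of the) components of the special fibre, one after another. Before the $j$th relevant blow-up, the singular points lie in a chart
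\[
x_j\cdots x_r=\varpi_jz,\qquad\varpi=x_1\cdots x_{j-1}\varpi_j,
\]
and the centre is $(x_j,\varpi_j)$. The new chart $\varpi_j=x_j\varpi_{j+1}$ has the same form, with $j+1$ in place of $j$. In the other new chart, $x_j=\varpi_jx'$, we can eliminate $z=x'x_{j+1}\cdots x_r$, and so it is strictly semistable. For $j=r$, we can eliminate $x_r$, and the process stops.

We obtain a projective, strictly semistable model of $Z_{h_0}$. In none of its charts does $z$ vanish identically on a stratum. So its dual complex is that of the union of the $\nu$ hyperplanes, namely the $d$-skeleton of a simplex with $\nu$ vertices. As $\nu\geq n+1$, this complex has non-zero cohomology in degree $d$.

By~\cite{tsuji}, $D_{\mathrm{st}}(H^d(Z_{h_0}))$ is the Hyodo--Kato cohomology of the model. Its weight spectral sequence degenerates at $E_2$, and the subspace $E_2^{d,0}$ is the cohomology of the dual complex (\cite{mokrane}). So it contains a non-zero vector fixed by $\varphi$. By Lemma~\ref{lem:modules}.2, this vector spans a copy of $\Qp$ in $H^d(Z_{h_0})$. The copy is primitive, since the quotient by the primitive part is $0$ or $\Qp(-d/2)$.
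\end{proof}

By Lemma~\ref{lem:saturated}, enlarging $K$ is harmless for Prop.~\ref{prop:X}. Choose a general $k$-line $h_t=h_0+th_1$ through $h_0$, and put $t_0=0$. Let $U$ be the set of $t\in\Aff^1\setminus\{1\}$ with $h_t\in B$. By Zariski's theorem, $\pi_1(U_\C)\to\pi_1(B_\C)$ is surjective. Since $U$ has the rational punctures $1$ and $\infty$, the group $H_1(U)$ contains $\Qp(1)$.

\subsection{Universal extensions}
Cohomology of $U$ is taken over $\bar K$. Let $\bF$ be a local system on $U_K$ with $H^0(U,\bF)=0$. Let $\iota$ be the inclusion of the complement of the diagonal in $U\times U$, and put
\[
\Phi(\bF)=R^1\mathrm{pr}_{2*}\bigl(\iota_!\iota^*\mathrm{pr}_1^*\bF\bigr).
\]
By the K\"unneth formula and the restriction sequence for the diagonal, the other higher direct images vanish, the formation of all of them commutes with base change, and there is an exact sequence
\begin{equation}\label{eq:Phi}
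0\to\bF\to\Phi(\bF)\to H^1(U,\bF)\to0,
\end{equation}
whose last term is constant.

\begin{lem}\label{lem:noinv}
We have $H^0(U,\Phi(\bF))=0$.
\end{lem}
\begin{proof}
The stalk $\Phi(\bF)_t=H^1(U,t;\bF)$ is the space of cocycles $c\colon\Pi\to\bF_t$, on which $\Pi$ acts by $(\gamma c)(x)=c(x)+(x-1)c(\gamma)$. If $c$ is invariant, then every $c(\gamma)$ is invariant, and so $c=0$.
\end{proof}

Let $\bF_0$ be the local system on $U_K$ with stalks $H^n(X,Z_{h_t}^\circ)$. By Lemma~\ref{lem:thimbles}, it has no invariants. We may thus define $\bF_{j+1}=\Phi(\bF_j)$ for all $j\geq0$.

\begin{lem}\label{lem:stalks}
The stalks $(\bF_j)_t$, for $t\in U(k)$, are geometric.
\end{lem}
\begin{proof}
Use coordinates $(x,s_1,\dots,s_{j+1})$ on $X\times U^{j+1}$, and let $\mathcal K_j$ be the extension by zero of $\Qp$ from the complement of the divisor
\[
h_{s_1}(x)\,(s_1-s_2)\cdots(s_j-s_{j+1})=0.
\]
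We claim that the derived direct image of $\mathcal K_j$ along $s_{j+1}$ is $\bF_j[-n-j]$, compatibly with base change. For $j=0$, base change holds both for $X\times U$ and for the family of the $Z^\circ_{h_t}$, and the claim follows from Lemma~\ref{lem:thimbles}. Given the claim for $j$, the derived direct image of $\mathcal K_{j+1}$ along $(s_{j+1},s_{j+2})$ is $\iota_!\iota^*\mathrm{pr}_1^*\bF_j[-n-j]$. This gives the claim for $j+1$.

So $(\bF_j)_t$ is the cohomology of $X\times U^j$ in degree $n+j$, relative to the above divisor with $s_{j+1}=t$. Lemma~\ref{lem:pairs} applies, because the $Z_{h_s}^\circ$ are smooth.
\end{proof}

\subsection{Checking the assumptions}
\begin{proof}[Proof of Prop.~\ref{prop:X}]
Put $\bE_j=\bF_j^\vee(-d)$. The homology sequence of the pair $(X,Z^\circ_{h_t})$ and Poincar\'e duality give an exact sequence of local systems with stalks
\begin{equation}\label{eq:E0}
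0\to C_0\to(\bE_0)_t\to H^d_c(Z_{h_t}^\circ),\qquad C_0=H_n(X)(-d).
\end{equation}
Dualizing~\eqref{eq:Phi} gives
\[
0\to C_{j+1}\to\bE_{j+1}\to\bE_j\to0,\qquad C_{j+1}=H_1(U,\bE_j).
\]
The functor $H_1(U,-)$ is left exact, since $U$ is an affine curve. So $C_{j+1}$ contains $C_j\otimes H_1(U)$, and hence $C_j(1)$. By induction,
\begin{equation}\label{eq:twist}
H_n(X)(j-d)\subseteq C_j.
\end{equation}
Fix $j\geq 0$, and let $\bE=\bE_j$. Let $\bW$ be the kernel of $\bE\to\bE_0/C_0$, and let $\bS$ be the kernel of the surjection $\bE\to\bE_0\to\bV$ given by $\partial$. We check the assumptions of Thm.~\ref{thm:crit}.

\emph{The geometric assumption.}
The stalks of $\bE$ are geometric by Lemmas~\ref{lem:stalks} and~\ref{lem:tannakian}. The local system $\bW$ is an iterated extension of the constant systems $C_0,\dots,C_j$, and $\bV$ is of Gauss--Manin type. Let $g_J$ be the smooth projective family over $U$ cut out on $Y_J$ by $h_t$. By~\eqref{eq:E0} and the weight spectral sequence, $\bE/\bW$ is an iterated extension of subquotients of the $R^ig_{J*}\Qp$. The same is then true of $\bS/\bW$.

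\emph{The monodromy assumption.}
The constituents of $\bS$ over $\Pi$ are trivial or occur in $\ker\partial$. So $\Pi_1$ contains the preimage of $\Pi_0$ in $\pi_1(U_\C)$. By Lemma~\ref{lem:thimbles}, it acts non-trivially and absolutely irreducibly on $\bV$.

Let $\bL$ be an irreducible quotient of $\bE_j$ over $\Pi$. It is non-trivial, because $H^0(U,\bF_j)=0$. So the constant subsystems $C_j,C_{j-1},\dots$ map to zero in turn, and $\bL$ is a quotient of $\bE_0$. If $\ker\partial$ mapped onto $\bL$, then $\Pi_0$ would act trivially on $\bL$, contrary to Lemma~\ref{lem:thimbles}. Hence $\bL=\bV$.

\emph{The local assumption.}
The description of $\bE/\bW$ above shows that its stalks are effective. The invariant vector is given by Lemma~\ref{lem:invariant}.

It follows that $\bW_{t_0}$ is saturated, and so is its subrepresentation $C_j$. By~\eqref{eq:twist}, $H_n(X)(m)$ is saturated for $m\geq1-n$. For $m\leq-n$, the representation $H_n(X)(m)=H^n_c(X)(m+n)$ is effective, and we conclude by Lemma~\ref{lem:saturated}.
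\end{proof}

\section{Extensions}
We can now prove the results announced in the introduction, beginning with the one on the exponential.

\begin{thm}\label{thm:exp}\
\begin{enumerate}
\item Every geometric representation is saturated.
\item If $X$ is smooth and $m\geq i+2$, then every extension of $\Qp$ by $H^i(X)(m)$ is geometric.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, combine Prop.~\ref{prop:X} with Lemmas~\ref{lem:complements} and~\ref{lem:saturated}.

For the second, let $W=H^i(X)(m)$. Its jumps are at most $-2$. So are its slopes, by Lemma~\ref{lem:modules}.2 applied to $W^\vee(2)$. Hence $\Fil^0D_\dR(W)$ and $D_{\mathrm{cris}}(W)^{\varphi=1}$ vanish, and $H^1_e(K,W)$ has dimension $[K:\Qp]\dim W$ (\cite[\S3]{BK}). Neither $W$ nor $W^\vee(1)$ has invariants. By Tate's duality and Euler characteristic formula, $H^1(K,W)$ has the same dimension.
\end{proof}

\begin{thm}\label{thm:main}
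Let $V$ be a de Rham representation with semisimple Frobenius, whose irreducible constituents are geometric. Then $V$ is geometric.
\end{thm}
\begin{proof}
We begin with a general observation. Given an exact sequence $0\to P'\to P\to P''\to0$ with $P''\neq0$, let $E\subseteq\Hom(P'',P)$ consist of the linear maps that lift a scalar endomorphism of $P''$. Then $E$ is an extension of $\Qp$ by $\Hom(P'',P')$, and $P$ is a quotient of $E\otimes P''$. Together with Thm.~\ref{thm:exp}.1, this shows:
\begin{itemize}
\item[$(*)$] A de Rham extension of geometric representations which splits as an extension of modules is geometric.
\end{itemize}

We now use induction on the length of $V$. We may thus assume that $V$ is an extension of $V''\neq 0$ by $V'$, both geometric. Replacing $V$ by the associated $E$, which again has semisimple Frobenius, we may assume that $V''=\Qp$.

Let $L/K$ be a finite Galois extension over which $V$ is semistable, with residue field of order $p^f$. By semisimplicity, $1\in D_{\mathrm{st}}(\Qp)$ has a lift to $D_{\mathrm{st}}(V|_{G_L})$ which is fixed by $\varphi^f$. On the vectors fixed by $\varphi^f$, the operator $\varphi$ and $\Gal(L/K)$ generate a finite group. Averaging, we get a lift $x\in D(V)$ of $1$ fixed by $\varphi$ and by $G_K$. Choose $a$ with $N^{a+1}x=0$.

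Take an elliptic curve over $\Q$ with split multiplicative reduction at $p$, and let $T$ be the $a$th symmetric power of its rational Tate module. Then $T$ is geometric, and it has a quotient $\Qp$. The module $D(T)$ has a basis $\epsilon,N\epsilon,\dots,N^a\epsilon$, where $\epsilon$ lifts $1$ and is fixed by $\varphi$ and $G_K$. So $N^i\epsilon\mapsto N^ix$ is a morphism of modules $D(T)\to D(V)$ over $\one$.

It follows that $V\times_{\Qp}T$ is an extension of $T$ by $V'$ which splits as an extension of modules. It is geometric by $(*)$, and $V$ is a quotient of it.
\end{proof}

\section{Triangular representations}
To finish, we treat the case where the constituents are potentially sums of characters. Beyond Thm.~\ref{thm:main}, this only takes the classical theory of complex multiplication, for which we refer to \cite[Ch.~0--1]{schappacher}.

\begin{thm}\label{thm:tri}
Let $V$ be a potentially triangular de Rham representation with semisimple Frobenius. Then $V$ is geometric if and only if its Frobenius eigenvalues are Weil numbers.
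\end{thm}
\begin{proof}
The necessity is well known. By Lemma~\ref{lem:tannakian}.1 and~\cite{dJ}, it reduces to the case of a projective, strictly semistable variety, where it follows from~\cite{tsuji,mokrane,KM}.

For the converse, let $\chi\colon G_K\to\bar\Q_p^\times$ be a de Rham character whose Frobenius eigenvalue $\alpha$ is a Weil number, of weight $w$. By Thm.~\ref{thm:main} and Lemma~\ref{lem:tannakian}.3, it is enough to show that, after enlarging $K$, the character $\chi$ occurs in $W\otimes\bar\Q_p$ for some geometric $W$.

We may assume that $\chi$ is crystalline. Choose a Galois CM field $F\subseteq\bar\Q_p$ which contains $\alpha$ and an imaginary quadratic field in which $p$ splits, and whose closure contains $K$. This is possible because $\Q(\alpha)$ is totally real or CM, and $K$ is the closure of a totally real field. We replace $K$ by the closure of $F$, and $\alpha$ by the corresponding power. Let $\mathfrak p$ be the resulting prime of $F$, and let $G_{\mathfrak p}=\Gal(K/\Qp)\subseteq\Gal(F/\Q)$ be its decomposition group. Complex conjugation $c$ is central, and does not lie in $G_{\mathfrak p}$. Normalize the valuation by $v(K^\times)=\Z$.

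For $\tau\in G_{\mathfrak p}$, let $h(\tau)$ be the jump of the filtration of $\chi$ at the embedding $\tau$. Admissibility says that $\sum h(\tau)=v(\alpha)$. Moreover, $v(\sigma\alpha)+v(c\sigma\alpha)=w\,|G_{\mathfrak p}|$ for all $\sigma\in\Gal(F/\Q)$. Since $c$ fixes no coset of $G_{\mathfrak p}$, we can extend $h$ to a function $n\colon\Gal(F/\Q)\to\Z$ with
\begin{equation}\label{eq:type}
n(\tau)+n(c\tau)=w,\qquad\sum_{\tau\in\sigma^{-1}G_{\mathfrak p}}n(\tau)=v(\sigma\alpha).
\end{equation}

Let $\psi$ be an algebraic Hecke character of $F$ of infinity type $n$ and conductor prime to $p$. The associated $p$-adic character $\psi_p$ of $G_K$ is crystalline, with jumps $h$ and Frobenius eigenvalue $\psi(\mathfrak p)$. Write $\mathfrak p^b=(a)$. Up to a root of unity, $\psi(\mathfrak p)^b$ is $\prod_\tau\tau(a)^{n(\tau)}$. By~\eqref{eq:type}, this product has the same absolute value as $\alpha^b$ at every place of $F$. So $\alpha/\psi(\mathfrak p)$ is a root of unity. The character $\chi\psi_p^{-1}$ is crystalline with all jumps zero, hence unramified, and it therefore has finite order.

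Finally, $n$ is an integral combination of CM types. By the theorem of Shimura and Taniyama, the restriction of $\psi_p$ to a suitable open subgroup is a product of integral powers of characters occurring in the first cohomology of CM abelian varieties over number fields. We conclude by Lemma~\ref{lem:tannakian}.2.
\end{proof}

\begin{thebibliography}{DLLZ}\small

\bibitem[AIK]{AIK} F. Andreatta, A. Iovita, M. Kim, \emph{A $p$-adic nonabelian criterion for good reduction of curves}, Duke Math. J. 164 (2015).

\bibitem[AS]{AS} M. Asakura, S. Saito, \emph{Surfaces over a $p$-adic field with infinite torsion in the Chow group of $0$-cycles}, Algebra Number Theory 1 (2007).

\bibitem[Ber]{berger} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[Bet]{betts} L. A. Betts, \emph{Local constancy of pro-unipotent Kummer maps}, arXiv:2203.03701.

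\bibitem[BS]{BS} L. A. Betts, J. Stix, \emph{Galois sections and $p$-adic period mappings}, Ann. of Math. 201 (2025).

\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[CF]{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000).

\bibitem[DE]{DE} M. D'Addezio, H. Esnault, \emph{On the universal extensions in Tannakian categories}, Int. Math. Res. Not. (2022).

\bibitem[DN]{DN} F. D\'eglise, W. Nizio\l, \emph{On $p$-adic absolute Hodge cohomology and syntomic coefficients, I}, Comment. Math. Helv. 93 (2018).

\bibitem[Del]{hodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DG]{DG} P. Deligne, A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup. 38 (2005).

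\bibitem[DLLZ]{DLLZ} H. Diao, K.-W. Lan, R. Liu, X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).

\bibitem[FM]{FM} J.-M. Fontaine, B. Mazur, \emph{Geometric Galois representations}, Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995.

\bibitem[Had]{hadian} M. Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. 160 (2011).

\bibitem[HL]{HL} H. Hamm, L\^e D. T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ec. Norm. Sup. 6 (1973).

\bibitem[Jac]{jacobsen} E. Jacobsen, \emph{Malcev completions, Hodge theory, and motives}, arXiv preprint (2022).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[KM]{KM} N. Katz, W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

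\bibitem[Kim]{kim} M. Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. RIMS 45 (2009).

\bibitem[Lam]{lamotke} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology 20 (1981).

\bibitem[LV]{LV} B. Lawrence, A. Venkatesh, \emph{Diophantine problems and $p$-adic period mappings}, Invent. Math. 221 (2020).

\bibitem[LZ]{LZ} R. Liu, X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem[Mok]{mokrane} A. Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. 72 (1993).

\bibitem[Pha]{pham} F. Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France 93 (1965).

\bibitem[Scha]{schappacher} N. Schappacher, \emph{Periods of Hecke characters}, Lecture Notes in Math. 1301, Springer, 1988.

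\bibitem[Scho]{scholze} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Shi]{shimizu} K. Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022).

\bibitem[Tsu]{tsuji} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).

\bibitem[Vol]{volkov} M. Volkov, \emph{A class of $p$-adic Galois representations arising from abelian varieties over $\Qp$}, Math. Ann. 331 (2005).

\end{thebibliography}

\end{document}
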